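\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title{Positive scalar curvature with a prescribed cone angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Scalar curvature, edge-cone metric, Dirac operator, surgery, Fano hypersurface.}
\subjclass[2020]{53C21, 53C27, 57R65}

\begin{abstract}
We extend Stolz's classification of simply connected manifolds of positive scalar curvature to metrics with a cone angle along a connected submanifold of codimension two. In dimensions at least five, if the complement has abelian fundamental group and spin universal cover, we determine exactly which angles in $(0,2\pi)$ occur. For a Fano complete intersection and a hypersurface section, they are the angles for which the pair is log Fano.
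\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented $n$-manifold and $Z\subset M$ a closed oriented submanifold of codimension two. We identify a neighborhood of $Z$ with a disc bundle in its normal bundle, and we write $\pi$ for the projection, $r$ for the radius and $\theta$ for a connection form. In a local trivialization, $\theta=d\vartheta+A$, where $\vartheta$ is the polar angle and $A$ is a $1$-form on $Z$. The scalar curvature of a metric $g$ is denoted by $R_g$.

Let $0<\beta<1$. An \emph{edge-cone metric of angle $2\pi\beta$} on $(M,Z)$ is a smooth metric $g$ on $M\setminus Z$ which near $Z$, for some such choices and some metric $g_Z$ on $Z$, has the form
\begin{equation}\label{edge}
g=g_0+h,\qquad g_0=dr^2+\beta^2r^2\theta^2+\pi^*g_Z,
\end{equation}
where $|\nabla^jh|\leq Cr^{\varepsilon-j}$ for $j=0,1,2$ and some $0<\varepsilon\leq1$. The norm and the connection are those of $g_0$. This class contains the metrics of Atiyah--LeBrun \cite{AL13}. The angle deficit $2\pi(1-\beta)$ acts as positive curvature concentrated on $Z$, and we ask how much of it a manifold can carry: \emph{for which $\beta$ does $(M,Z)$ have an edge-cone metric with $R_g>0$ on $M\setminus Z$?}

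For smooth metrics on a simply connected manifold of dimension $n\geq5$, the existence problem was solved by Gromov--Lawson \cite{GL80} and Stolz \cite{Sto92}. A metric of positive scalar curvature always exists if $M$ is not spin. If $M$ is spin, one exists exactly when Hitchin's invariant $\alpha(M)\in ko_n$ \cite{Hit74} vanishes.

Less is known in the presence of a cone angle. Li--Mantoulidis \cite{LM19} showed that edge singularities of angle at most $2\pi$ cannot produce positive scalar curvature on a manifold of non-positive Yamabe invariant. In dimension four, LeBrun \cite{LeB15} obtained Seiberg--Witten obstructions for the orbifold angles $2\pi/p$. Botvinnik--Rosenberg \cite{BR18} and Botvinnik--Piazza--Rosenberg \cite{BPR19} proved existence theorems for fibered singularities. In their setting the angle is normalized, and the singular stratum itself must have positive scalar curvature. To our knowledge, no existence criterion in terms of the angle was known.

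To state our result, we fix the following assumptions.
\begin{enumerate}
\item[(A)] $M$ is closed, simply connected and of dimension $n\geq5$, the submanifold $Z$ is non-empty and connected, and $\pi_1(M\setminus Z)$ is abelian.
\end{enumerate}
We write the Poincar\'e dual of $Z$ as $[Z]=dx\in H^2(M;\Z)$, where either $d\geq1$ is an integer and $x$ is primitive, or $d=0$ and $x=0$. Then $\pi_1(M\setminus Z)=\Z/d$, and the universal cover of $M\setminus Z$ is spin exactly when $w_2(M)=ex$ mod $2$ for some $e\in\{0,1\}$ (Lemma \ref{complement}). We take $e=0$ if $M$ is spin. Define the polynomial
\begin{equation}\label{hilbert}
P_M(k)=\int_M\hat A(M)\exp(kx/2).
\end{equation}
For an integer $k\equiv e$ mod $2$, it is the index of the spin$^c$ Dirac operator whose determinant line has first Chern class $kx$.

\begin{theorem}\label{main}
Assume {\rm(A)}, let $w_2(M)=ex$ mod $2$, and let $0<\beta<1$. Then $(M,Z)$ has an edge-cone metric of angle $2\pi\beta$ and positive scalar curvature if and only if
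\begin{enumerate}
\item[(i)] $\alpha(M)=0$ in case $M$ is spin, and
\item[(ii)] $P_M(k)=0$ for every integer $k\equiv e$ mod $2$ with $|k|\leq(1-\beta)d$.
\end{enumerate}
\end{theorem}

The angle is an arbitrary real number in $(0,2\pi)$, and $Z$ need not be simply connected or have positive scalar curvature. The metrics we construct have bounded curvature, and for $\beta=1/p$ they are smooth orbifold metrics. One consequence is that the critical angle is quantized.

\begin{corollary}\label{critical}
Let $(M,Z)$ be as in Theorem \ref{main} and assume {\rm(i)}. If $P_M\equiv0$, for instance if $n$ is odd, then every angle in $(0,2\pi)$ occurs. Otherwise $n=2m$, and there is an integer $1\leq k_0\leq m+1$ such that the angle $2\pi\beta$ occurs exactly when $(1-\beta)d<k_0$.
\end{corollary}

For complete intersections the answer is explicit.

\begin{corollary}\label{complete}
Let $V\subset\CP^N$ be a smooth complete intersection of complex dimension $m\geq3$, with hyperplane class $x$ and $c_1(V)=jx$. Let $Z\subset V$ be a smooth section by a hypersurface of degree $d$. Then $(V,Z)$ has an edge-cone metric of angle $2\pi\beta$ and positive scalar curvature if and only if
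\begin{enumerate}
\item $(1-\beta)d<j$, when $j\geq1$;
\item $(1-\beta)d<1$, when $j<0$ is odd;
\item $(1-\beta)d<2$ and $\alpha(V)=0$, when $j\leq0$ is even.
\end{enumerate}
\end{corollary}

In the first case the condition says that $c_1(V)-(1-\beta)[Z]$ is positive, so Riemannian metrics reach no further than K\"ahler metrics do. In the other two cases the pair is never log Fano. For example, a quintic threefold has positive scalar curvature with any angle less than $2\pi$ along a smooth quadric section.

If the universal cover of $M\setminus Z$ is not spin, these indices give no obstruction. Here our result is complete in odd dimensions and partial in even dimensions.

\begin{theorem}\label{nonspin}
Assume {\rm(A)}, let $w_2(M)\notin\{0,x\}$ mod $2$, and let $0<\beta<1$. Then $(M,Z)$ has an edge-cone metric of angle $2\pi\beta$ and positive scalar curvature in each of the following cases:
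\begin{enumerate}
\item $n$ is odd;
\item $n=2m$ and $\int_Mx^m=0$;
\item $n=2m$ and $(1-\beta)d<m+1$.
\end{enumerate}
\end{theorem}

We do not settle the remaining even-dimensional case of Theorem \ref{nonspin}. The two theorems do cover all pairs satisfying (A) with $d\leq1$. For these, and in particular whenever $M\setminus Z$ is simply connected, every angle occurs as soon as $M$ has a smooth metric of positive scalar curvature.

The closest earlier result to Theorem \ref{main} is the analogue of Stolz's theorem for spin$^c$ manifolds due to Botvinnik--Rosenberg \cite{BR21,BR24}; see also \cite{BPR25}. There the scalar curvature has to dominate the curvature of one determinant line, which may be spread over all of $M$. Here the curvature sits on a given submanifold, and an interval of spin$^c$ structures enters.

Our bordism argument follows the scheme of \cite{GL80} and of Hanke's equivariant version \cite{Han08}, and we use the $\HP^2$-bundles of Stolz \cite{Sto92,Sto94}. The new points are a surgery inside the edge for any real angle, and the use of Fano hypersurfaces. Their polynomials \eqref{hilbert} form a triangular basis adapted to condition (ii), and K\"ahler geometry \cite{JMR16,Yau78} gives them metrics for exactly the required angles. Counting the roots of such a polynomial goes back to Kobayashi--Ochiai \cite{KO73}.

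\medskip

The paper has four more sections.

\medskip

In Section \ref{sec:deform}, we deform the cone angle and show that (i) and (ii) are necessary. In Section \ref{sec:surgery}, we reduce existence to a question about bordism classes. In Section \ref{sec:class}, we construct the required representatives and prove Theorem \ref{main} and its corollaries. Section \ref{sec:nonspin} contains the proof of Theorem \ref{nonspin}.

\section{Changing the cone angle}\label{sec:deform}

In this section, we open up the cone angle by a deformation supported near $Z$. It is used twice: to improve the regularity of a metric (Proposition \ref{regularize}), and to obtain the index obstruction (Proposition \ref{obstruction}). We assume only that $M$ is connected, $n\geq3$, and $Z$ is non-empty.

\subsection{Regular edge-cone metrics}

Suppose that $g$ is invariant under the rotations of a tubular neighborhood of $Z$. In an equivariant chart $U\times D^2$, with $U\subset Z$, the coefficients of $g$ do not depend on $\vartheta$. Replacing $d\vartheta$ by $\beta^{-1}d\varphi$ therefore gives a rotation invariant metric $\hat g$ on $U\times(D^2\setminus0)$, written in polar coordinates $(r,\varphi)$. It is locally isometric to $g$.

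\begin{definition}
We call $g$ \emph{regular of angle $2\pi\beta$} if it is invariant near $Z$ and each $\hat g$ extends to a smooth metric on $U\times D^2$.
\end{definition}

This does not depend on the charts. Indeed, an equivariant change of charts has the form $(z,w)\mapsto(z',\lambda w)$, where $z'$ and $\lambda\neq0$ are smooth functions of $(z,|w|^2)$. For $\hat g$ it becomes $(z,w)\mapsto(z',|\lambda|e^{i\beta\arg\lambda}w)$, which is again smooth.

The model $g_0$ is regular. Conversely, invariance gives $\hat g=c(z)^2|dw|^2+g_Z$ along $U\times0$. After rescaling the norm on the normal bundle, a regular metric thus satisfies \eqref{edge} with $\varepsilon=1$. Its curvature is bounded.

\subsection{The deformation}

Let $g$ be as in \eqref{edge} and let $\beta<\gamma\leq1$. We choose a smooth function $a$ on $[0,\infty)$ such that
\[
a(s)=\gamma/\beta-s^2\ \text{ near }0,\qquad a'<0\ \text{ on }(0,1),\qquad a=1\ \text{ on }[1,\infty),
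\]
and such that $a$ is convex on $[\frac12,1]$. Convexity gives $0\leq a-1\leq|a'|$ on $[\frac12,1]$. Let $\chi$ be a smooth cutoff which is $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$. For small $\rho>0$ we put $s=r/\rho$ and
\begin{equation}\label{grho}
g_\rho=g_0+\bigl(a(s)^{-2}-1\bigr)dr^2+\chi(s)h,\qquad K=-\frac{a(s)a'(s)}{\rho^2s}\geq0.
\end{equation}
Here $K$ is the Gauss curvature of $a^{-2}dr^2+\beta^2r^2d\vartheta^2$.

We have $g_\rho=g$ outside $\{r<\rho\}$, and the metrics $g_\rho$ are uniformly equivalent to one smooth metric on $M$. Near $Z$,
\[
g_\rho=a(0)^{-2}\bigl[(a(0)/a)^2dr^2+r^2(\gamma\theta)^2\bigr]+\pi^*g_Z .
\]
So $g_\rho$ is regular of angle $2\pi\gamma$ if $\gamma<1$, and it is smooth on $M$ if $\gamma=1$.

\begin{lemma}\label{curvature}
As $\rho\to0$,
\begin{align}
R_{g_\rho}&=2K+O(\rho^{\varepsilon-2})&&\text{on }\{r\leq\rho\},\label{inner}\\
R_{g_\rho}&=R_g+2K+O(\rho^{\varepsilon-2})\,|a'(s)|&&\text{on }\{\rho/2\leq r\leq\rho\}.\label{outer}
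\end{align}
\end{lemma}

\begin{proof}
On $\{r\leq\rho/4\}$ the metric is a connection metric on a circle bundle, and
\[
R_{g_\rho}=2K+R_{g_Z}-\tfrac14\beta^2r^2|d\theta|^2=2K+O(1).
\]
On $\{\rho/4\leq r\leq\rho\}$ we use the coordinates $(s,\vartheta,y)$, where $z=\rho y$ are normal coordinates of $g_Z$ at a point. By \eqref{edge}, the metric $\rho^{-2}g$ differs by $O(\rho^\varepsilon)$ in $C^2$ from the flat metric
\[
g_\flat=ds^2+\beta^2s^2d\vartheta^2+|dy|^2.
\]
Likewise, $\rho^{-2}g_\rho$ differs by $O(\rho^\varepsilon)$ in $C^2$ from $g_\flat+b\,ds^2$, where $b=a^{-2}-1$. The latter has scalar curvature $2\rho^2K$. This proves \eqref{inner}.

For \eqref{outer}, we note that $\rho^{-2}g_\rho=\rho^{-2}g+b\,ds^2$ where $s\geq\frac12$. The second derivative $\partial_s^2g_{ss}$ does not occur in the curvature tensor of a metric. Hence, for metrics $g'$ near $g_\flat$, the difference $R_{g'+b\,ds^2}-R_{g'}$ is a smooth function of the $2$-jet of $g'$ and of $(b,b')$, and it vanishes when $b=b'=0$. Its values at $g'=\rho^{-2}g$ and at $g'=g_\flat$ therefore differ by $O(\rho^\varepsilon)(|b|+|b'|)$. Since $|b|+|b'|\leq C|a'|$ on $[\frac12,1]$, the estimate follows.
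\end{proof}

\begin{proposition}\label{regularize}
Suppose that $(M,Z)$ has an edge-cone metric of angle $2\pi\beta$ with $R_g\geq0$. Then for every $\gamma\in(\beta,1)$ it has a regular metric of angle $2\pi\gamma$ and positive scalar curvature.
\end{proposition}

\begin{proof}
We have $K\geq c\rho^{-2}$ for $s\leq\frac12$, and $K\geq\rho^{-2}|a'|$ for $\frac12\leq s\leq1$. By Lemma \ref{curvature}, for a small fixed $\rho$ we have $R_{g_\rho}\geq0$ everywhere and $R_{g_\rho}\geq c'>0$ on $\{r\leq\rho/2\}$.

By solving a Dirichlet problem and cutting off, we find a smooth function $v$ which vanishes near $Z$ and satisfies $\Delta v=-1$ outside $\{r<\rho/2\}$. The scalar curvature of $(1+tv)^{4/(n-2)}g_\rho$ has the sign of
\[
-\tfrac{4(n-1)}{n-2}\,t\Delta v+(1+tv)R_{g_\rho},
\]
which is positive for small $t>0$.
\end{proof}

\subsection{The Schr\"odinger--Lichnerowicz formula}

We now take $\gamma=1$. The curvature created by the deformation pays for a determinant line whose curvature is concentrated near $Z$.

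\begin{proposition}\label{obstruction}
Let $g$ be an edge-cone metric of angle $2\pi\beta$ with $R_g\geq0$ and $R_g\not\equiv0$. Then every spin$^c$ structure on $M$ with
\[
c_1=t[Z]\ \text{ in }H^2(M;\R),\qquad|t|\leq1-\beta,
\]
has Dirac operator of index zero. If $M$ is spin, then $\alpha(M)=0$.
\end{proposition}

\begin{proof}
The function $\psi=\frac{\beta}{1-\beta}(a-1)$ equals $1$ on $Z$ and vanishes for $r\geq\rho$. So $\eta=-\frac1{2\pi}d(\psi\theta)$ is a smooth Thom form of $Z$, and the determinant line has a connection with curvature
\[
F=-2\pi it\eta=it\,(\partial_r\psi\,dr\wedge\theta+\psi\,d\theta).
\]
With respect to $g_\rho$, we have $|dr\wedge\theta|=\frac a{\beta r}(1+O(\rho^\varepsilon))$ on $\{r\leq\rho\}$, and $d\theta$ is bounded. Since $K=O(\rho^{-2})$, the operator norm of Clifford multiplication by $F$ satisfies
\[
|c(F)|\leq\frac{|t|}{1-\beta}K+C\rho^{\varepsilon-2}\leq K+C\rho^{\varepsilon-2}.
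\]
Let $\sigma$ be a harmonic spinor for $g_\rho$ and put $u=|\sigma|$. We combine the formula $D^2=\nabla^*\nabla+\frac14R_{g_\rho}+\frac12c(F)$ \cite[Appendix D]{LM89} with \eqref{inner} and Kato's inequality. This gives
\begin{equation}\label{lich}
\int_M|\nabla u|^2+\frac14\int_{M\setminus\{r<\rho\}}R_gu^2\leq C\rho^{\varepsilon-2}\int_{\{r\leq\rho\}}u^2 .
\end{equation}
The scalar curvature $R_g$ has a positive lower bound on some fixed ball away from $Z$. By the Poincar\'e inequality, the left side is at least $c\|u\|_{H^1}^2$, with $c>0$ independent of $\rho$.

On each normal disc $H^1$ embeds in $L^q$ for $q=8/\varepsilon$. H\"older's inequality on these discs gives
\[
\int_{\{r\leq\rho\}}u^2\leq C\rho^{2-\varepsilon/2}\|u\|_{H^1}^2 .
\]
Thus $c\|u\|^2_{H^1}\leq C\rho^{\varepsilon/2}\|u\|^2_{H^1}$, and $\sigma=0$ for small $\rho$. If $M$ is spin, the case $t=0$ shows that $g_\rho$ has no harmonic spinors, so $\alpha(M)=0$ by \cite{Hit74}.
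\end{proof}

\section{Surgery and bordism}\label{sec:surgery}

In this section, we show that under (A) the existence of a regular metric of positive scalar curvature depends only on a bordism class. The angle $2\pi\beta$ is fixed, and a regular metric of this angle with positive scalar curvature will be called \emph{admissible}. If $Z$ is empty, this means a smooth metric of positive scalar curvature.

\subsection{Surgery inside the edge}

The surgery theorem of Gromov--Lawson \cite{GL80} and Schoen--Yau \cite{SY79} has the following equivariant form, due to B\'erard Bergery and Hanke \cite[Theorem 2]{Han08}. Let a compact Lie group act on a possibly non-compact manifold with an invariant metric of positive scalar curvature. Then the result of an equivariant surgery of codimension at least three has such a metric, equal to the old one outside any prescribed neighborhood of the surgery sphere.

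In particular, surgeries of codimension at least three in $M\setminus Z$ preserve the existence of an admissible metric. We also need surgeries which change $Z$. Let $p+q=n-2$, and let
\[
(S^p\times D^q\times D^2,\ S^p\times D^q\times0)\hookrightarrow(M,Z)
\]
be an embedding of pairs which meets $Z$ only in $S^p\times D^q\times 0$. An \emph{edge surgery} replaces its image by $(D^{p+1}\times S^{q+1},\,D^{p+1}\times S^{q-1})$, where $S^{q+1}\subset\R^q\oplus\C$ and $S^{q-1}\subset\R^q$. For $p=-1$ it adds a component $(S^n,S^{n-2})$.

\begin{lemma}\label{edge surgery}
An edge surgery with $q\geq1$ preserves the existence of an admissible metric.
\end{lemma}

\begin{proof}
By uniqueness of tubular neighborhoods, we may assume that the embedding is equivariant for the circle action near $Z$. Its image then has a single angular coordinate $\vartheta$. Replacing $d\vartheta$ by $\beta^{-1}d\varphi$ gives a smooth invariant metric $\hat g$ of positive scalar curvature on all of $S^p\times D^q\times D^2$.

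The sphere $S^p\times0\times0$ has codimension $q+2\geq3$. The equivariant surgery theorem gives an invariant metric of positive scalar curvature on the surgered piece, equal to $\hat g$ near its boundary. The coordinate $\varphi$ extends over the complement of the fixed set as the argument of the $\C$-coordinate of $S^{q+1}$. We can therefore replace $d\varphi$ by $\beta\,d\vartheta$ again. The resulting metric is regular, has positive scalar curvature, and equals $g$ near the boundary of the piece. For $p=-1$ we make the same replacement in the round metric of $S^n$.
\end{proof}

\subsection{The bordism theorem}

We first record the topology of the complement.

\begin{lemma}\label{complement}
Under {\rm(A)}, the group $\pi_1(M\setminus Z)$ is $\Z/d$, generated by a meridian. Moreover, $w_2(M)$ vanishes on $\pi_2(M\setminus Z)$ if and only if $w_2(M)\in\{0,x\}$ mod $2$.
\end{lemma}

\begin{proof}
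Since $Z$ is connected, the Thom isomorphism gives the exact sequence
\[
H_2(M\setminus Z)\to H_2(M)\xrightarrow{\ [Z]\ }\Z\to H_1(M\setminus Z)\to0 .
\]
This proves the first claim. A cyclic group has trivial second homology, so every class in $H_2(M\setminus Z)$ is spherical. Hence the image of $\pi_2(M\setminus Z)$ in $H_2(M)$ is $\ker x$. A homomorphism $H_2(M)\to\Z/2$ vanishes on $\ker x$ exactly when it is a multiple of $x$.
\end{proof}

We consider closed oriented $n$-manifolds $N$ with a complex line bundle $L$. For $e\in\{0,1\}$, let $\Omega^e_n$ be the bordism group of such $(N,L)$ with a spin structure on $TN\oplus L^{e}$. Let $\Omega_n^{\mathrm{or}}$ be the group obtained with no spin structure. Thus
\[
\Omega^0_n=\Omega_n^{\Spin}(\CP^\infty),\qquad\Omega^{\mathrm{or}}_n=\Omega_n^{\SO}(\CP^\infty).
\]
We fix $d$. When $d=0$, we require all line bundles to be trivialized.

\begin{definition}
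A bordism class is \emph{positive} if it has a representative $(N,L)$ and a section $s$ of $L^d$, transverse to zero, such that $(N,s^{-1}(0))$ has an admissible metric.
\end{definition}

The positive classes form a subgroup. A pair $(M,Z)$ satisfying (A) has a line bundle $L$ with $c_1(L)=x$, and $Z$ is the transverse zero set of a section of $L^d$. We regard $[M,L]$ as a class in $\Omega^e_n$ if $w_2(M)=ex$, and as a class in $\Omega^{\mathrm{or}}_n$ otherwise.

\begin{proposition}\label{bordism}
If $(M,Z)$ satisfies {\rm(A)} and $[M,L]$ is positive, then $(M,Z)$ has an admissible metric.
\end{proposition}

\begin{proof}
Let $(W,L)$ be a bordism from a representative $(M_0,L_0)$, with an admissible metric on $(M_0,Z_0)$, to $(M,L)$. We extend the two sections to a transverse section $s$ of $L^d$ on $W$. Its zero set $Y$ is a bordism from $Z_0$ to $Z$.

\emph{Step 1. We make $W$ and $Y$ connected.} Near a point of $Y$ there are a trivialization of $L$ and coordinates $(z,w)\in\R^{n-1}\times\C$ in which $s=w$. We perform a $0$-surgery on $W$ using two such charts, after reflecting one $z$-coordinate if the orientation requires it. The bundle $L$, the section $s=w$ and the spin structure, if there is one, extend over the new tube. This joins two components of $Y$. Further $0$-surgeries away from $Y$ make $W$ connected.

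\emph{Step 2. We change $Z_0$ into $Z$.} Let $Y'$ be $Y$ with a collar $Z\times[0,1]$ of its outgoing end removed. Since $Y'$ is connected and $Z$ is non-empty, $Y'$ is built from a collar of $Z_0$ by handles $D^k\times D^q$ with $k+q=n-1$ and $q\geq1$. The normal bundle of $Y$ is trivial over each handle. So the union of a collar of $M_0$ and a tubular neighborhood of $Y'$ is the trace of a sequence of edge surgeries with $q\geq1$. By Lemma \ref{edge surgery}, its outgoing boundary $(M_1,Z_1)$ has an admissible metric.

The rest of $W$ is a bordism from $M_1$ to $M$ which meets $Y$ in $Z\times[0,1]$. We remove an open tubular neighborhood of this cylinder. What remains is a connected $(n+1)$-manifold $U$ with
\[
\partial U=X_1\cup(\partial X\times[0,1])\cup X,
\]
where $X_1$ and $X$ are the exteriors of $Z_1$ and $Z$.

\emph{Step 3. We make $(U,X)$ two-connected.} On $U$ the section $s$ has no zeros. Its $d$-th roots in $L$ form a $\Z/d$-cover, and $L$ is the associated flat bundle. If $d=0$, we use the infinite cyclic cover defined by $s/|s|$ instead. The monodromy $\pi_1(U)\to\Z/d$ sends a meridian to a generator, so it restricts to an isomorphism on $\pi_1(X)$. We kill its kernel by surgeries on finitely many circles in the interior of $U$. The cover and $L$ extend, and we choose the framings so that the spin structure on $TU\oplus L^e$, if there is one, extends as well. Now $\pi_1(X)\to\pi_1(U)$ is an isomorphism.

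The group ring of a cyclic group is Noetherian, so the kernel of $w_2\colon\pi_2(U)\to\Z/2$ is a finitely generated module. Since $\dim U\geq6$, its generators are represented by disjoint embedded spheres with trivial normal bundles, and we kill them by surgery. For $\Omega^e_n$ this kernel is all of $\pi_2(U)$, because the flat bundle $L$ is trivial on spheres. For $\Omega^{\mathrm{or}}_n$ we are left with $\pi_2(U)=\Z/2$, and $\pi_2(X)$ maps onto it by Lemma \ref{complement}. In both cases $(U,X)$ is two-connected.

\emph{Step 4. We change $X_1$ into $X$.} By Wall's theorem \cite[Theorem 3]{Wal71}, a two-connected bordism of dimension at least six has a handle decomposition without handles of index $0$, $1$ or $2$. So $U$ is obtained from a collar of $X$ by attaching handles of index at least three, away from $\partial X\times[0,1]$. Read backwards, these handles turn $X_1$ into $X$ by interior surgeries of codimension at least three. After the disc bundle is glued back, they turn $(M_1,Z_1)$ into $(M,Z)$, which therefore has an admissible metric.
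\end{proof}

\section{The classification}\label{sec:class}

In this section, we find enough positive classes to prove Theorem \ref{main}. Until the proof of that theorem we assume $d\geq1$. For any $(N,L)$ we define $P_N$ by \eqref{hilbert}, with $x=c_1(L)$. This polynomial is an additive bordism invariant. It is zero in odd dimensions. In dimension $2m$ it has degree at most $m$, and $P_N(-k)=(-1)^mP_N(k)$.

\subsection{Fiber bundles}

We say that $(E,L)$ is \emph{fibered} if $L=p^*L_B$ for a fiber bundle $p\colon E\to B$ whose fiber is a closed manifold of positive scalar curvature and whose structure group acts on the fiber by isometries.

\begin{lemma}\label{fibered}
The class of a fibered $(E,L)$ is positive, for every $\beta$ and $d$.
\end{lemma}

\begin{proof}
Let $Z_B$ be the zero set of a transverse section of $L_B^d$. We choose a regular metric on $(B,Z_B)$, and a connection on the bundle which near $Z_B$ is pulled back from $Z_B$. The associated submersion metric, with totally geodesic fibers scaled by $t$, is regular along $p^{-1}(Z_B)$. The curvatures of the base and of the connection are bounded. By O'Neill's formula the scalar curvature is $t^{-2}R_{\mathrm{fiber}}+O(1)$, which is positive for small $t$.
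\end{proof}

We use two theorems of Stolz. First, a spin manifold with $\alpha=0$ is spin bordant to one of positive scalar curvature \cite{Sto92}. Second, for any CW complex $T$, every element in the kernel of the natural map
\[
\mathcal D\colon\Omega_n^{\Spin}(T)\to ko_n(T)
\]
has an odd multiple represented by a map $E\to B\to T$, where $E\to B$ is an $\HP^2$-bundle with structure group $PSp(3)$. This is \cite[Theorem B]{Sto94}; see also \cite{KS93}.

\begin{proposition}\label{kernel}
Let $[N,L]\in\Omega^e_n$ satisfy $P_N\equiv0$, and also $\alpha(N)=0$ if $e=0$. Then $[N,L]$ is an integral combination of fibered classes. In particular, it is positive.
\end{proposition}

\begin{proof}
Suppose first that $e=0$. We claim that $\widetilde{ko}_*(\CP^\infty)$ is torsion free. Since $Sq^2x^{2i+1}=x^{2i+2}$, the quotient $\CP^{2i+2}/\CP^{2i}$ is a suspension of the cone $C\eta$ of the Hopf map. By Wood's theorem, $ko\wedge C\eta\simeq ku$. So the reduced $ko$-homology of each quotient is free and lies in even degrees, and the claim follows by induction on $i$.

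The component of $\mathcal D[N,L]$ in $ko_n$ is $\alpha(N)=0$. Rationally, $\mathcal D[N,L]$ is determined by the numbers $\int_N\hat A(N)x^i$, which are the coefficients of $P_N$ up to non-zero factors. Hence $\mathcal D[N,L]=0$, and an odd multiple of $[N,L]$ is fibered.

After inverting $2$, the Atiyah--Hirzebruch spectral sequences of $\CP^\infty$ for spin bordism and for $ko$ lie in even degrees and collapse. So $\Omega_*^{\Spin}(\CP^\infty)[\frac12]$ has a basis $\{b_i\}$ over $\Omega_*^{\Spin}[\frac12]$, consisting of bordism classes, such that $\{\mathcal Db_i\}$ is a basis of $ko_*(\CP^\infty)[\frac12]$ over $ko_*[\frac12]$. It follows that for some $\ell$
\[
2^\ell[N,L]=\sum_i[F_i]\,b_i,\qquad\alpha(F_i)=0 .
\]
We may take each $F_i$ to have positive scalar curvature, and then these products are fibered. Thus an odd multiple and a $2$-power multiple of $[N,L]$ are both combinations of fibered classes, and so is $[N,L]$.

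Now let $e=1$. Taking the zero set of a transverse section of the line bundle defines a homomorphism $\Phi\colon\Omega^0_{n+2}\to\Omega^1_n$. It preserves fibered classes, since the section can be pulled back from the base.

Let $N'$ be the sphere bundle of $L\oplus\R$ over $N$. It bounds a spin disc bundle, so $\alpha(N')=0$ and $P_{N'}(0)=0$. The north poles form a copy of $N$ with normal bundle $L$. If $L'$ is the line bundle dual to this copy, then $\Phi[N',L']=[N,L]$. With $x'=c_1(L')$ we have
\[
P_{N'}(k+1)-P_{N'}(k-1)=\int_{N'}\hat A(N')\,2\sinh(x'/2)\exp(kx'/2)=P_N(k)=0 .
\]
A periodic polynomial is constant, so $P_{N'}\equiv0$. We apply the first case to $[N',L']$ and then apply $\Phi$.
\end{proof}

\subsection{Fano hypersurfaces}

Let $n=2m$. For $1\leq j\leq m+1$, let $V_j\subset\CP^{m+1}$ be a smooth hypersurface of degree $m+2-j$, with $L=\mathcal O(1)$. Then $c_1(V_j)=jx$, so $(V_j,L)$ defines a class in $\Omega^e_n$ for $e\equiv j$ mod $2$, and a class in $\Omega_n^{\mathrm{or}}$. For $k\equiv j$ mod $2$, the Riemann--Roch theorem gives
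\[
P_{V_j}(k)=\chi\bigl(V_j,\mathcal O(\tfrac{k-j}2)\bigr).
\]
By the Kodaira vanishing theorem and Serre duality, for these $k$
\begin{equation}\label{triangular}
P_{V_j}(k)=0\ \text{ if }|k|<j,\qquad P_{V_j}(j)=1 .
\end{equation}
If $j$ is even, then $\alpha(V_j)=0$, because $V_j$ has a metric of positive Ricci curvature \cite{Yau78}.

\begin{proposition}\label{fano}
If $(1-\beta)d<j$, then the class of $(V_j,L)$ is positive.
\end{proposition}

\begin{proof}
Let $Z$ be the smooth zero set of a generic holomorphic section of $\mathcal O(d)$. By Proposition \ref{regularize}, it suffices to find an edge-cone metric on $(V_j,Z)$ with $R\geq0$ and some angle $2\pi\beta'<2\pi\beta$.

Suppose that $j<d$. We take $\beta'=1-j/d\in(0,\beta)$, so that $c_1(V_j)=(1-\beta')[Z]$. Under this condition, Jeffres--Mazzeo--Rubinstein \cite[Theorem 2]{JMR16} prove that there is a Ricci-flat K\"ahler metric with cone angle $2\pi\beta'$ along $Z$, and that it has a polyhomogeneous expansion along $Z$ with smooth coefficients.

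Suppose that $j\geq d$. We take $\beta'=1/p<\beta$ for an integer $p$. The orbifold with isotropy $\Z/p$ along $Z$ has first Chern class $(j-(1-\beta')d)x>0$. By the orbifold form of Yau's theorem \cite[Section 5.2]{BG08}, it has a K\"ahler metric of positive Ricci curvature.

It remains to bring these metrics to the form \eqref{edge}. Let $(z_1,z)$ be holomorphic coordinates with $Z=\{z_1=0\}$, and put $\tau=|z_1|^{\beta'}$ and $\vartheta=\arg z_1$. In both cases the metric is
\[
c(z)^2(d\tau^2+\beta'^2\tau^2d\vartheta^2)+g_Z+O(\tau^\varepsilon),
\]
where $c>0$ and $g_Z$ are smooth. The error is measured in the coframe $d\tau$, $\tau d\vartheta$, $dz$, and it keeps its order under $\tau\partial_\tau$, $\partial_\vartheta$ and $\partial_z$. In the first case this is the beginning of the expansion in \cite[Section 4]{JMR16}. In the second it is Taylor's formula in an orbifold chart.

We choose a smooth tubular neighborhood, with fiber coordinate $w$, and the norm on the normal bundle for which $|w|^{\beta'}=c\tau$ to leading order. With the radius $r=|w|^{\beta'}$ the metric has the form \eqref{edge}, for a possibly smaller $\varepsilon$. This change of radius is induced by a homeomorphism of $(V_j,Z)$ which is a diffeomorphism off $Z$, so we obtain an edge-cone metric on the same pair.
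\end{proof}

\subsection{Proof of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Proposition \ref{obstruction}, with $t=k/d$ if $d\geq1$ and $t=0$ if $d=0$.

Assume (i) and (ii). By Proposition \ref{bordism}, we only need to show that $[M,L]$ is positive. If $d=0$, then $M$ is spin and has a smooth metric of positive scalar curvature by \cite{Sto92}, so we can take the section $s=1$. If $d\geq1$ and $n$ is odd, we apply Proposition \ref{kernel}.

Let $d\geq1$ and $n=2m$. Let $J$ be the set of integers $j\equiv e$ mod $2$ with $(1-\beta)d<j\leq m+1$. For $j\in J$, in increasing order, we define the integers
\[
a_j=P_M(j)-\sum_{i\in J,\ i<j}a_iP_{V_i}(j).
\]
Consider the class
\[
\xi=[M,L]-\sum_{j\in J}a_j[V_j,\mathcal O(1)]\in\Omega^e_n .
\]
By (ii) and \eqref{triangular}, its polynomial $P_\xi$ vanishes at every $k\equiv e$ mod $2$ with $0\leq k\leq m+1$. By symmetry it vanishes at every such $k$ with $|k|\leq m+1$. There are at least $m+1$ of these integers and $\deg P_\xi\leq m$, so $P_\xi\equiv0$. If $e=0$, we also have $\alpha(\xi)=0$.

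Hence $\xi$ is positive by Proposition \ref{kernel}. Each $[V_j,\mathcal O(1)]$ with $j\in J$ is positive by Proposition \ref{fano}. So $[M,L]$ is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{critical}]
If $P_M\equiv0$, then (ii) always holds. Otherwise, let $k_0$ be the least non-negative integer with $k_0\equiv e$ mod $2$ and $P_M(k_0)\neq0$. The count of roots above gives $k_0\leq m+1$, and (i) gives $k_0\neq0$. Condition (ii) now reads $(1-\beta)d<k_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complete}]
By the Lefschetz theorem, $V$ and $Z$ are connected and simply connected, and $x$ is primitive. Since $V\setminus Z$ is affine, the exterior of $Z$ is obtained from its boundary by attaching cells of dimension at least $m\geq3$. That boundary is a circle bundle over $Z$, so $\pi_1(V\setminus Z)$ is cyclic. Thus (A) holds, and $e\equiv j$ mod $2$.

Write $h(\ell)=\dim H^0(V,\mathcal O(\ell))$. The bundles $\mathcal O(\ell)$ have no intermediate cohomology. So for $k\equiv j$ mod $2$, Serre duality gives
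\[
P_V(k)=h\bigl(\tfrac{k-j}2\bigr)+(-1)^mh\bigl(\tfrac{-k-j}2\bigr).
\]
If $j\geq1$, this vanishes for $|k|<j$ and equals $1$ for $k=j$. Also (i) holds, since $V$ is Fano. If $j\leq0$ and $k>0$, the first term is larger than the absolute value of the second, so $P_V(k)\neq0$. Hence $k_0=1$ for odd $j$, and $k_0=2$ for even $j$ when $\alpha(V)=0$.
\end{proof}

\section{The totally non-spin case}\label{sec:nonspin}

In this section, we prove Theorem \ref{nonspin}. Proposition \ref{bordism} already covers this case, and only the computation of the bordism class changes.

\begin{proof}[Proof of Theorem \ref{nonspin}]
If $d=0$, then $M$ has a smooth metric of positive scalar curvature by \cite{GL80}, so its class is positive.

Let $d\geq1$. Oriented bordism is a complex oriented theory, so $\Omega^{\SO}_*(\CP^\infty)$ is a free $\Omega_*^{\SO}$-module on the classes $[\CP^i,\mathcal O(1)]$. We write
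\[
[M,L]=\sum_{2i\leq n}[F_i]\,[\CP^i,\mathcal O(1)],\qquad\dim F_i=n-2i .
\]
Every oriented bordism class of positive dimension is represented by a manifold of positive scalar curvature \cite{GL80}. Hence the terms with $2i<n$ are positive by Lemma \ref{fibered}.

If $n$ is odd, there are no other terms. If $n=2m$, the remaining term is $(\int_Mx^m)\,[\CP^m,\mathcal O(1)]$. It vanishes in case (2). In case (3) it is positive by Proposition \ref{fano}, since $\CP^m=V_{m+1}$. So $[M,L]$ is positive, and Proposition \ref{bordism} gives the metric.
\end{proof}

\end{document}
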